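\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1.} \textit{#2}\par\smallskip}

\begin{document}

\title{A direct construction of coLegendrians in contact $5$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem that a compact $3$-submanifold of a contact $5$-manifold, with trivial normal bundle and with empty or Legendrian boundary, is a $C^0$-limit of regular coLegendrians with isolated cone singularities. The proof consists of explicit local models and a rescaling. It uses neither an $h$-principle nor the approximation theorem for convex hypersurfaces.
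\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of what is known about contact $3$-manifolds has been read off from characteristic foliations on surfaces, beginning with the work of Bennequin \cite{Ben83}, Eliashberg \cite{Eli89} and Giroux \cite{Gi91}. In higher dimensions the surface has two successors. One is the hypersurface, whose Morse theory was developed by Honda-Huang \cite{HH19} and simplified by Eliashberg-Pancholi \cite{EP23}. The other is a submanifold which is foliated by Legendrians and has the right dimension to be bounded by one. Niederkr\"uger's plastikstufe \cite{Nie06} is an example. The local theory is in \cite{Hua15}, and the following name comes from \cite{Hua20}.

\begin{definition}
A smooth $(n+1)$-dimensional submanifold $Y$ of a contact manifold $(M^{2n+1},\xi)$ is a \emph{coLegendrian} if $TY\cap\xi$ is coisotropic in $\xi$ at every point.
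\end{definition}

From now on $\dim M=5$. As in \cite{Hua20}, manifolds are orientable, so that $\xi=\ker\alpha$, and hypersurfaces need not be closed or satisfy any boundary condition. A hypersurface $\Sigma$ is \emph{Morse} if its characteristic foliation is directed by a vector field $X$ which is gradient-like for a Morse function. A Legendrian or coLegendrian in such a $\Sigma$ is \emph{regular} if it is a union of flow lines and the restriction of $X$ to it has nondegenerate zeros.

One kind of singularity is allowed. Suppose that near a zero of $X$ the hypersurface is the standard Liouville ball $B^4$, with $\pm X$ radial. The cone over any smooth $2$-sphere in $\p B^4$ is a union of flow lines, and its vertex is called a \emph{cone singularity}. A regular coLegendrian will always be permitted finitely many of these, and is smooth elsewhere. Our purpose is to reprove the main result of \cite{Hua20}.

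\begin{theorem}[Huang]\label{thm:main}
Let $Y$ be a compact $3$-submanifold of a contact $5$-manifold $(M,\xi)$, with trivial normal bundle, whose boundary is empty or Legendrian. Then the inclusion is a $C^0$-limit of topological embeddings $Y\to M$, fixing $\p Y$, whose images are regular coLegendrians with isolated cone singularities. The singularities lie in the interior, and $\p Y$ is a regular Legendrian in the same Morse hypersurface.
\end{theorem}

The only earlier proof we know is the one in \cite{Hua20}. It first makes $Y$ a contact submanifold by an $h$-principle from \cite{HH19} (cf.\ \cite{CPP19}), and applies the folding construction of the same paper to obtain a coLegendrian with corners and families of cones. These are then removed by modifying the handles index by index. The boundary requires a further theory of partial handles.

In the proof below the unwanted singularities never appear. We regard a piece of $Y$ as a movie of surfaces in a contact $3$-manifold. A movie lifts to a coLegendrian as long as the surfaces move by a contact isotopy, and there are three points to add.
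\begin{enumerate}
\item An explicit plug creates a source whose flow lines run out through the surface. By changing the link of the source, one can change the surface at will in a small ball. Hence smooth isotopies lift as well (Section~\ref{sec:concordance}).
\item An explicit formula lifts the critical points of a movie (Section~\ref{subsec:handles}).
\item These lifts may be very large, but over a thin slab a contact contraction makes them small. Sliding $Y$ along the characteristics of a hypersurface confines the whole problem to disjoint thin slabs (Section~\ref{subsec:existence}).
\end{enumerate}
The argument is relative, so for the boundary we only have to write down a collar (Section~\ref{subsec:boundary}). Apart from elementary differential topology, we use only the standard neighborhood theorems of contact geometry.

Several ideas are borrowed. The freedom to change the link of a cone is exploited in \cite[Section 4.2]{Hua20}, and our handles are linear models of the kind used there, written in other coordinates. The plug is Giroux's elliptic--hyperbolic pair \cite{Gi91}, spun as in \cite{EES05}; a similar spun foliation occurs in \cite[Section 5]{Hua20}. Working in disjoint flow boxes goes back to Wilson \cite{Wi66} and is also the scheme of \cite{HH19,EP23}. The contraction is the one used to bound the energy of contactomorphisms in \cite[Proposition 2.6]{Nak21}, where it is attributed to Dimitroglou Rizell and Sullivan.

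\begin{remark}
The proof in \cite{Hua20} also produces a particular list of handle types from which the coLegendrian is built. That list is not part of Theorem~\ref{thm:main}, and we do not recover it.
\end{remark}

\section{Basics on movies and their resolutions}\label{sec:basics}

For $\alpha=dz-\sum p_i\,dq_i$, the contact vector field with $\alpha(X_H)=-H$ is
\begin{equation}\label{eqn:XH}
X_H=\sum H_{p_i}\p_{q_i}-\sum(H_{q_i}+p_iH_z)\p_{p_i}+\Big(\sum p_iH_{p_i}-H\Big)\p_z.
\end{equation}
If $H$ is a defining function of $\Sigma$, then $X=X_H|_\Sigma$ directs the characteristic foliation. Note that $X_{aH}=aX_H$ on $\{H=0\}$ for any function $a$. Up to a nonvanishing factor, the zeros on our coLegendrians will all have the form
\begin{equation}\label{eqn:linear}
\Sigma=\{z=\nu_1q_1p_1+\nu_2q_2p_2\},\qquad X=\sum\big(\nu_iq_i\p_{q_i}+(1-\nu_i)p_i\p_{p_i}\big),
\end{equation}
with $\nu_i\neq0,1$. The standard Liouville ball is the case $\nu_1=\nu_2=\frac12$.

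A function $f$ on $\Sigma$ is \emph{Lyapunov} along a subset $A$ if $Xf>0$ at the points of $A$ where $X\neq0$, and each zero of $X$ in $A$ is nondegenerate and is a nondegenerate minimum of $Xf$. Then $f$ is Lyapunov along a neighborhood of $A$, and this neighborhood is a Morse hypersurface. So only the germ of $\Sigma$ along a coLegendrian matters.

A smooth $Y^3\subset\Sigma$ tangent to $X$ is coLegendrian. Indeed, $TY\cap\xi$ is either a hyperplane in $\xi$, or a plane containing the kernel $\R X$ of $d\alpha|_{T\Sigma\cap\xi}$, hence Lagrangian. A nondegenerate zero also stays nondegenerate on an invariant submanifold. To check regularity it is therefore enough to check tangency and give a Lyapunov function along $Y$.

Let $V$ be an open subset of $(\R^3,\alpha_0=dz-y\,dx)$, and put
\[
\widehat V=V\times\R^2_{q,p},\qquad \alpha=\alpha_0-p\,dq .
\]
The hypersurface $V\times\R=\{p=0\}$ has $X=\p_q$. If $Xf=1$ near a point of any hypersurface, then there are such coordinates near that point with $q=f$. To see this, extend Darboux coordinates on a level of $f$ along the flow. Then use the neighborhood theorem: the restriction of a contact form to a hypersurface, up to a positive factor, determines the contact germ along it \cite[Proposition 3.2]{EP23}.

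\begin{definition}
A \emph{movie} in $V$ is a properly embedded smooth $3$-manifold $Y\subset V\times\R$ which is tangent to $\p_q$ outside a compact set. Its \emph{levels} are the sets $S_q=\{v:(v,q)\in Y\}$, and its \emph{ends} are the levels for $\pm q\gg0$.

A \emph{resolution} of $Y$ is a homeomorphism from $Y$ onto a regular coLegendrian $Y'\subset\Sigma\subset\widehat V$, with Lyapunov function $f$, which is trivial outside a compact set $L\subset\widehat V$, called its \emph{support}. This means that the homeomorphism restricts to the identity $Y\setminus L\to Y'\setminus L$, and that $\Sigma=\{p=0\}$ and $f=q$ near $Y'\setminus L$.
\end{definition}

Two movies are \emph{equivalent} if they are homeomorphic by a map which is the identity outside a compact set. A resolution of one gives a resolution of the other.

Let $\psi_q$ be a family of contactomorphisms of $V$, with $\psi_q^*\alpha_0=g_q\alpha_0$ and Hamiltonian $h_q=\alpha_0(\p_q\psi_q)\circ\psi_q^{-1}$. It lifts to the contactomorphism
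\begin{equation}\label{eqn:lift}
\widehat\psi(v,q,p)=\big(\psi_q(v),\ q,\ g_q(v)\,p+h_q(\psi_q(v))\big)
\end{equation}
of $\widehat V$. In particular, the flow lines on a graph $\{p=h_q(v)\}$ project to the trajectories of the contact isotopy with Hamiltonian $h_q$.

Surfaces in $V$ will be properly embedded and parameterized, and isotopies will have compact support. We call $S$ and $S'$ \emph{concordant} in $V$, and write $S\sim S'$, if the trace of an isotopy from $S$ to $S'$ has a resolution. The choice of the isotopy is irrelevant, since any two such traces are equivalent. It is also harmless to change a parameterization by an isotopy. We record three properties.
\begin{itemize}
\item[(C1)] Concordance is an equivalence relation, preserved by contactomorphisms. For transitivity stack two resolutions, and for symmetry apply $(q,p)\mapsto(-q,-p)$ and change the signs of $X$ and $f$.
\item[(C2)] Contact isotopic surfaces are concordant. A resolution is $\widehat\psi(S\times\R)\subset\widehat\psi(V\times\R)$, with $f=q$.
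\item[(C3)] A concordance takes place over a compact subset of $V$. It persists if $V$ is enlarged, or if both surfaces are changed in the same way away from that subset.
\end{itemize}

Finally, a \emph{singular point} of a surface $S$ is a point where $\alpha_0|_S=0$. Call $S$ \emph{tame} if its singular points are isolated and the linear part of its characteristic vector field is not scalar at any of them. A scalar singular point is a condition of codimension $5$ on the jet of $S$, and a non-isolated one has infinite codimension. By Thom transversality a generic surface is tame, and so is every surface in a generic isotopy with given tame ends.

\section{Concordance of surfaces}\label{sec:concordance}

This section is devoted to the following statement, in which nothing is asked about the size of the resolution.

\begin{prop}\label{prop:isotopy}
Isotopic tame surfaces in $V$ are concordant in $V$.
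\end{prop}

\subsection{The plug}

Let $\Pi=\{y=0\}\subset\R^3$.

\begin{lemma}\label{lem:plug}
The movie $\Pi\times\R$ has a smooth resolution, supported in any given neighborhood of the origin, which contains a standard radial source $e$ of $\Sigma$ and a flow line from $e$ that eventually runs along the positive $q$-axis.
\end{lemma}

\begin{proof}
The dilations $(sx,sy,s^2z,sq,sp)$ preserve $\Pi\times\R$ and $\{p=0\}$, so any compact support will do.

\step{1}{Create a pair of zeros in dimension $3$.}

Work in $(\R^3,d\zeta-T\,dt)$. Choose $m_0(t)$ equal to $1$ outside a compact set, with $m_0'\le\frac12$ and exactly two zeros $t_-<t_+$, near which it is affine with slopes $-1$ and $\frac12$. Let $m=1+\chi(T)(m_0(t)-1)$, where $\chi$ is a bump function equal to $1$ near $0$, and let $F=Tm-\zeta$. On the surface $\{F=0\}$, with coordinates $(t,T)$, the field $X_F$ is
\[
Z=(m+Tm_T)\,\p_t+(1-m_t)\,T\p_T .
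\]
Its zeros are the saddle $(t_-,0)$ and the source $(t_+,0)$. The function $u_0=\int_0^tm_0+CT^2$ is Lyapunov for large $C$, because
\[
Zu_0=m_0(m+Tm_T)+2C(1-m_t)T^2
\]
and the first term is bounded and equals $m_0^2$ near $T=0$.

We need a Lyapunov function equal to $t$ outside a compact set. Put
\[
u=t+\beta(t)\beta(e^{-t}T)(\e u_0-t).
\]
Here $\beta$ is an even bump function, nonincreasing on $[0,\infty)$, and so wide that $\beta(t)\beta(e^{-t}T)=1$ near $\supp(m-1)$. Off this support $Zt=1$ and $Z(e^{-t}T)=0$. Thus $Zu$ is a convex combination of $1$ and $\e Zu_0$, plus the term $\beta'(t)\beta(e^{-t}T)(\e u_0-t)$, which is nonnegative for small $\e>0$. So $u$ is Lyapunov.

\step{2}{Spin around a heart-shaped curve.}

Let $\gamma(\phi)$ be a smooth simple closed curve around the origin of the $(x,q)$-plane, transverse to the rays, whose height $\kappa=q\circ\gamma$ is Morse and has a local \emph{minimum} at $\gamma(0)=(0,1)$. Transversality gives $\kappa\neq0$ at each critical point $\phi_0$. By the Morse lemma for $\log|\kappa|$, we can choose the parameter so that $\kappa'/\kappa=\pm\frac12(\phi-\phi_0)$ near $\phi_0$. Over the punctured plane define coordinates $(t,\phi,\zeta,T,\Phi)$ by
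\[
(x,q)=e^t\gamma(\phi),\qquad z=e^{-t}\zeta,\qquad y\,dx+p\,dq=e^{-t}\big((T-\zeta)\,dt+\Phi\,d\phi\big).
\]
Then $e^t\alpha=d\zeta-T\,dt-\Phi\,d\phi$, and $\Pi\times\R$ is $\{T=\zeta,\ \Phi=0\}$. Replace the latter by $\{F=\Phi=0\}$. This is a compactly supported change of a graph over $(t,T,\phi)$; call the result $Y'$.

The function $H_1=\kappa F+\kappa'\Phi$ vanishes on $Y'$. By \eqref{eqn:XH}, its vector field for the form $e^t\alpha$ is $\kappa Z+\kappa'\p_\phi$ along $Y'$. The function $f=e^u\kappa$ on $Y'$ satisfies
\begin{equation}\label{eqn:plug}
(\kappa Z+\kappa'\p_\phi)f=e^u(\kappa^2\,Zu+\kappa'^2).
\end{equation}
Outside a compact set $K$ lying over the punctured plane, $Y'=\Pi\times\R$ and $f=q$. Take a cutoff $\rho$, compactly supported over the punctured plane and equal to $1$ near $K$, and set
\[
H=\rho\, e^{-t}H_1+(1-\rho)\,p .
\]
Along $Y'$ we have $H=0$ and $X_H=\rho(\kappa Z+\kappa'\p_\phi)+(1-\rho)\p_q$. This field is tangent to $Y'$, and $X_Hf>0$ except at the finitely many points where $Z=0$ and $\kappa'=0$. Near such a point, after centering $t$ and $\phi$, the equation $H=0$ is \eqref{eqn:linear} with $\nu_1\in\{-1,\frac12\}$ and $\nu_2=\pm\frac12$. Hence $\Sigma=\{H=0\}$ is a smooth hypersurface near $Y'$. Extend $f$ to $\Sigma$, by $q$ outside a compact set and by $e^u\kappa+\operatorname{sgn}(\kappa)\Phi^2$ near the zeros. By \eqref{eqn:linear} and \eqref{eqn:plug} it is Lyapunov along $Y'$.

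At the zero $e$ with $t=t_+$ and $\phi=0$ we have $\kappa>0$ and $\nu_1=\nu_2=\frac12$, so $e$ is a standard source. The ray $\{t>t_+,\ \phi=\zeta=T=\Phi=0\}$ is a flow line, and it lies on the positive $q$-axis.
\end{proof}

\subsection{Nonsingular points}

The next lemma is the only place where cone singularities are created.

\begin{lemma}\label{lem:ball}
A nonsingular point of $S$ has a neighborhood $B$ in $V$ such that $S\sim\theta_1(S)$ for every smooth isotopy $\theta_t$ supported in $B$. One can take the same $B$ for all surfaces $C^\infty$-close to $S$.
\end{lemma}

\begin{proof}
In a Darboux chart with $\p_y$ transverse to $S$, the surface is a graph $y=g(x,z)$. Straighten the solutions of $dz/dx=g$ by a diffeomorphism of the $(x,z)$-plane preserving $x$. Its lift to $1$-jets gives a Darboux chart in which $S=\Pi$. This chart depends continuously on $g$, so it suffices to treat $\Pi$ at the origin.

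Take the resolution $Y'\subset\Sigma$ of Lemma~\ref{lem:plug}, supported over the chart, and a level $q_1$ above its support. We may assume that $\Sigma$ contains $\{p=0,\ q\ge q_1\}$. The unstable manifold of $e$ is open in $\Sigma$, so it contains $B\times\{q_1\}$ for some ball $B$ around the origin. The flow identifies the union of the flow lines through $B\times\{q_1\}$ with $B\times\R$. The map $\theta_1\times\mathrm{id}$ of this set extends by the identity to a homeomorphism of $\Sigma$, which commutes with the flow and is a diffeomorphism away from $e$. The image of $Y'$ is therefore a regular coLegendrian with a cone singularity at $e$. Its ends are $\Pi$ and $\theta_1(\Pi)$.
\end{proof}

\begin{lemma}\label{lem:nonsingular}
Suppose an isotopy $S_t$, $t\in[0,1]$, is stationary outside a compact set in which no $S_t$ has a singular point. Then $S_0\sim S_1$.
\end{lemma}

\begin{proof}
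Fix $t$, and cover the part of $S_t$ in the compact set by finitely many balls from Lemma~\ref{lem:ball}. For $t'$ close to $t$, the surface $S_{t'}$ is a small normal graph over $S_t$. A partition of unity splits the passage from $S_t$ to $S_{t'}$ into small isotopies, each supported in one ball. So the concordance class of $S_t$ is locally constant in $t$.
\end{proof}

\subsection{Singular points}

\begin{lemma}\label{lem:singular}
A singular point of a tame surface $S$ has a neighborhood $B$ such that every sufficiently $C^\infty$-small perturbation of $S$ supported in $B$ is concordant to $S$.
\end{lemma}

\begin{proof}
The idea is to compare $S$ with a contact translate of itself, on which the given point is no longer singular.

In a Darboux chart centered at the point, $S$ is a graph $z=u(x,y)$ with characteristic vector field $u_y\p_x+(y-u_x)\p_y$. By tameness we can choose the chart so that $\p_y$ is not an eigenvector of the linear part, that is, $u_{yy}(0)\ne0$. Using $(x,-y,-z)$ we may assume $u_{yy}(0)>0$. Then $\{u_y=0\}$ is a curve $y=y_0(x)$, which the contactomorphism $(x,\,y-y_0,\,z-\int_0^xy_0)$ moves to $y=0$. By (C3) we may now assume that $V$ is a small box, that $S$ is a graph over its base with $0$ as the only singular point, and that
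\[
y\,u_y>0\quad\text{for } y\neq0 .
\]
We identify functions with their graphs.

\step{1}{There is $r>0$ such that $u\sim u+k$ in $V\setminus\{0\}$ whenever $|k|<r$ and $k$ has compact support in one of the two rectangles $\{|x|<r,\ 0<\pm y<r\}$.}

By the symmetry $(-x,-y,z)$ it is enough to treat $y>0$. Fix a small $b>0$ and let $c=u(0,b)$, so that $0<c<u(0,2b)$. The point $o=(0,b,c)$ of $S$ is nonsingular. Let $B_o$ be its neighborhood from Lemma~\ref{lem:ball}, applied in $V\setminus\{0\}$. We carry the bump $k$ into $B_o$ by the contact translations
\[
\tau_t(x,y,z)=(x,\ y+tb,\ z+t(c+bx)),\qquad t\in[0,1].
\]

Let $R\subset\{|x|<r,\ 0<y<r\}$ be a closed rectangle with $\supp k$ in its interior, and let $A$ be the graph of $u$ over $R$. For small $r$, each $\tau_t(A)$ is the graph of a function with positive $y$-derivative and with values strictly between $u(x,0)$ and $u(x,2b)$. Interpolating monotonically on the lines $x=\mathrm{const}$, we extend it to a function $u_t$ which has $\p_yu_t>0$ for $y>0$ and equals $u$ outside a compact subset of $\{y>0\}$. These conditions are convex, so $u_t$ can be chosen smooth in all variables, with $u_0=u$. Put $k^t(x,y)=k(x,y-tb)$. As $r\to0$, the set $\tau_1(A)$ shrinks to $o$. So for small $r$ we can also arrange that $u_1+k^1$ differs from $u$ by an isotopy supported in $B_o$. Thus $u_1+k^1\sim u$.

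The graph of $u_t+k^t$ moves by $\tau_t$ over $R+(0,tb)$, and elsewhere it has no singular point but $0$. Cut off $\tau_t$ to a contact isotopy $\psi_t$ of $V\cap\{y>0\}$ which agrees with it on $R\times[-2r,2r]$. The surfaces $\psi_t^{-1}(u_t+k^t)$ are stationary near all their singular points. Lemma~\ref{lem:nonsingular} and (C2) give $u+k\sim u_1+k^1\sim u$.

\step{2}{Compare with a translate.}

Cut off the contact vector field $\p_y+x\p_z$ outside a neighborhood of $[-2r,2r]^3$, and let $\psi$ be its flow for a small time $\e>0$. Then $\psi(S)$ is the graph of a function $u+k$ with $\|k\|_{C^1}=O(\e)$. By (C1), Step~1 holds for $u+k$, with both rectangles shifted by $\e$ in the $y$-direction.

Fix a cutoff $\chi(x,y)$ supported in $(-r/2,r/2)^2$ and equal to $1$ near $0$. Let $\sigma(y)$ increase from $0$ for $y\le\e/3$ to $1$ for $y\ge2\e/3$. Write $k=k_1+k_2+k_3$, where
\[
k_1=\chi\sigma k,\qquad k_2=(1-\chi)k,\qquad k_3=\chi(1-\sigma)k .
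\]
Step~1 gives $u\sim u+k_1$. For $t\in[0,1]$, the $x$-derivative of $k_1+tk_2$ is $O(\e)$ everywhere, and its $y$-derivative is $O(\e)$ outside the strip $0\le y\le\e$. So as $\e\to0$, singular points of $u+k_1+tk_2$ can accumulate only where $u_x=y$ and $u_y=0$, that is, at $0$. For small $\e$ none lies over $\supp k_2$, and Lemma~\ref{lem:nonsingular} gives $u+k_1\sim u+k_1+k_2$.

Both concordances take place in $V\setminus\{0\}$. By (C3), for every small function $j$ supported sufficiently near $0$,
\[
u+j\ \sim\ u+k_1+k_2+j\ =\ (u+k)+(j-k_3).
\]
Now $j-k_3$ is supported in $\{|x|<r,\ \e-r<y<\e\}$. By Step~1 for $u+k$, the right side is concordant to $u+k$. This holds for $j=0$ too, so $u+j\sim u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:isotopy}]
Choose an isotopy $S_t$ through tame surfaces, and fix $t$. Only finitely many singular points of $S_t$ lie in the support of the isotopy. Apply Lemma~\ref{lem:singular} in disjoint neighborhoods of them. For $t'$ close to $t$, it shows that $S_t$ is concordant to a nearby surface which agrees with $S_{t'}$ on fixed smaller neighborhoods of these points. That surface is concordant to $S_{t'}$ by Lemma~\ref{lem:nonsingular}. Hence the class of $S_t$ is locally constant.
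\end{proof}

\section{Regular coLegendrians in dimension $5$}

We first resolve movies with critical points, then assemble the resolutions in $M$, and finally construct the collar of the boundary.

\subsection{CoLegendrian handles}\label{subsec:handles}

Put $w=(x,y)$ and $\bar z=z-\frac12xy$, so that $\alpha=d\bar z+\lambda-p\,dq$ with $\lambda=\frac12(x\,dy-y\,dx)$. Let
\[
(\nu,G)=(\tfrac13,\ y^2+x^2)\quad\text{or}\quad(-1,\ y^2-x^2),
\]
and set $Q=(\nu-\frac12)xy$ and $Z=\nu x\p_x+(1-\nu)y\p_y$. In both cases $ZG$ is positive definite. The hypersurface $\Sigma_0=\{\bar z=Q(w)+\frac12qp\}$ is the model \eqref{eqn:linear} with $X=Z+\frac12(q\p_q+p\p_p)$. It has the Lyapunov function $G+p^2+q^2$ and contains the smooth regular coLegendrian $Y_0=\Sigma_0\cap\{q=0\}$.

We bend $Y_0$ so that it projects to a movie. The linear vector field $Aw=(G_y,-G_x)$ preserves $G$ and the area, and $(w,p)\mapsto e^{pA}w$ pulls $\lambda$ back to $\lambda-G\,dp$. Hence
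\[
\Psi(w,\bar z,q,p)=\big(e^{pA}w,\ \bar z+pG(w)+\tfrac23p^3,\ q+G(w)+p^2,\ p\big)
\]
preserves $\alpha$. Let $\Sigma_*=\Psi(\Sigma_0)$ and $Y_*=\Psi(Y_0)$. Then
\[
Y_*=\{q=G(w)+p^2,\ \bar z=\zeta(w,p)\},\qquad \zeta=Q(e^{-pA}w)+pG(w)+\tfrac23p^3 .
\]
Since $G-dQ(Aw)=ZG$, we have $\zeta_p=(ZG)(e^{-pA}w)+2p^2$, which is positive off the origin. This gives the following.
\begin{itemize}
\item[(H1)] The function $q|_{Y_*}$ has one critical point, nondegenerate of index $0$ or $1$, and extends to a Lyapunov function on $\Sigma_*$.
\item[(H2)] The projection $\pi(w,p)=(w,\zeta(w,p))$ of $Y_*$ to $\R^3$ is a homeomorphism, and a diffeomorphism off the origin.
\item[(H3)] The form $\alpha|_{Y_*}$ vanishes only along $w=0$, where the foliation on the levels of $q$ is conjugate to that of $Z$. So the regular levels project to tame surfaces, and the critical level is nonsingular off the origin.
\end{itemize}
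The reflection in (C1) supplies the indices $3$ and $2$.

\begin{prop}\label{prop:movie}
Every movie with tame ends has a resolution.
\end{prop}

\begin{proof}
Perturb the movie $Y$ so that $q|_Y$ is Morse with distinct critical values. We will resolve a thin layer around each critical level so that its ends are tame. The remaining layers are traces of isotopies. Proposition~\ref{prop:isotopy} resolves them, and the resolutions can be stacked.

Put the critical point at the origin. Near it, $Y$ is the graph $q=(G+p^2)\circ\mu(v)$ for an orientation preserving Morse chart $\mu$ with values in $\R^3_{w,p}$. Since $\zeta$ increases with $p$, the germ $\pi\circ\mu$ is realized by the end $\theta_1$ of a compactly supported isotopy $\theta_s$ of homeomorphisms which fix $0$ and are smooth diffeomorphisms of $V\setminus\{0\}$. By (H3) and a perturbation away from $0$, we can assume that $\theta_1(S_0)\setminus\{0\}$ is tame. Replace $S_q$ by $\theta_{s(q)}(S_q)$, where $s$ is a narrow bump function equal to $1$ near $0$. As $0\notin S_q$ for small $q\ne0$, the new $Y$ is smooth except at the origin. Near the origin it is the projection of $Y_*$ to $V\times\R$.

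On $Y_*\setminus\{0\}$ we have $Xq>0$, so by \eqref{eqn:XH} the hypersurface $\Sigma_*$ is transverse to $\p_p$ there. By (H2) it is a graph $p=h_q(v)$ near $Y_*\setminus\{0\}$. Thus in a punctured neighborhood of the origin the levels $S_q$ move by the contact flow of $h_q$. Let $\chi(v)$ be a cutoff with small support, equal to $1$ near $0$. For small $|q|$, and outside a smaller neighborhood of $0$, replace $S_q$ by the image of $S_0$ under the flow of $\chi h_q$. This changes the levels by a small smooth isotopy supported away from $0$, which we undo for slightly larger $|q|$. Lastly, slow down the time so that the levels are stationary near $q=\pm\e$, for a small $\e$, and unchanged near $q=0$. All these changes are equivalences.

The layer $|q|\le\e$ now moves by a contact flow away from the origin. Lift it to the graph of the Hamiltonian of this flow. Near the origin the lift and the graph are completed by $Y_*$ and $\Sigma_*$. By (H1), the restriction of $q$ to the lift extends to a Lyapunov function, so we have resolved the layer. Its ends are tame by (H3) and the tameness of $S_0\setminus\{0\}$.
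\end{proof}

\subsection{Existence of coLegendrians}\label{subsec:existence}

Over a thin slab, the size of a resolution can be bounded independently of the movie.

\begin{lemma}\label{lem:thin}
Let $V=\{|x|,|y|<a,\ |z|<c\}$ and let $I$ be a bounded open interval. A movie in $V$ with tame ends, tangent to $\p_q$ outside a compact subset of $V\times I$, has a resolution supported in $V\times I\times\{|p|\le4c/|I|\}$.
\end{lemma}

\begin{proof}
A diffeomorphism $\tau$ of the $q$-axis lifts to the contactomorphism $(v,\tau(q),p/\tau'(q))$. Compress in this way first the movie, within $I$, and then its resolution from Proposition~\ref{prop:movie}. We obtain a resolution supported in $K\times I'\times[-P,P]$, where $K\subset V$ is a closed concentric box, $I'$ is the middle third of $I$, and $P$ is some constant.

The contraction $(x,sy,sz)$, with $s$ decreasing from $1$, has Hamiltonian $z/s$. Let $\chi$ be a cutoff supported in $V$ and equal to $1$ near $K$. The Hamiltonian
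\[
\chi(x,y,z/s)\cdot z/s
\]
is bounded by $c$ for all $s\in(0,1]$. It generates a contact isotopy $\psi_s$ of $V$, with $\psi_1=\mathrm{id}$, which agrees with the contraction on $K$. Choose $s(q)$ with $s-1$ compactly supported in $I$, with $|s'|\le4/|I|$, and equal to a small constant $s_0$ on $I'$. Apply the lift \eqref{eqn:lift} of $\psi_{s(q)}$ to the resolution. The image has $|p|\le s_0P$ over $I'$, and $|p|\le c\,|s'|$ elsewhere. It remains to take $s_0$ small.
\end{proof}

Let $Y$ be a compact $3$-submanifold of a cooriented open hypersurface $\Sigma\subset M$. We say that $Y$ has a \emph{regular collar} if
\begin{itemize}
\item $X$ is tangent to $\p Y$ and has a Lyapunov function along $\p Y$;
\item at the interior points of $Y$ near $\p Y$, the field $X$ is tangent to $Y$ and $\alpha|_Y\neq0$.
\end{itemize}
A submanifold with trivial normal bundle lies in such a hypersurface, and both conditions are empty if it is closed. So the next result contains the closed case of Theorem~\ref{thm:main}.

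\begin{prop}\label{prop:approx}
If $Y\subset\Sigma$ has a regular collar, then its inclusion is a $C^0$-limit of topological embeddings onto regular coLegendrians. Neither $Y$ nor $\Sigma$ is changed near $\p Y$.
\end{prop}

\begin{proof}
Rescale $X$ to be complete, and write $\varphi_t$ for its flow.

\step{1}{Find a Lyapunov function near $Y$.}

Extend the given Lyapunov function to a function $f_0$ on $\Sigma$. It is Lyapunov along a closed collar $C\subset Y$; in the closed case take $f_0=0$ and $C=\varnothing$. Perturb $\Sigma$, and then $Y$ in $\Sigma$, slightly and away from $\p Y$. By transversality we can assume that along $\overline{Y\setminus C}$ the field $X$ has no zeros and its flow lines have finite order of contact with $Y$. Let $\rho\ge0$ be a smooth function on $\Sigma$ whose zero set is the union of $Y$ and a small closed neighborhood of $\p Y$. For small $\e$, the function
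\[
f_1=\int_0^\e(\e-t)\,\rho\circ\varphi_t\,dt
\]
vanishes near $\p Y$. Integration by parts gives $Xf_1=\int_0^\e\rho\circ\varphi_t\,dt$ on $Y$. This is nonnegative, and positive on $\overline{Y\setminus C}$. So $f=f_0+nf_1$ is Lyapunov along $Y$ for large $n$. Shrink $\Sigma$ so that $f$ is Lyapunov everywhere.

\step{2}{Choose the slabs.}

Choose a compact $K\subset Y\setminus\p Y$ such that the second collar condition holds at all interior points of $Y$ outside the interior of $K$. Let $N\subset\Sigma\setminus\p Y$ be a compact neighborhood of $K$ without zeros of $X$. Rescale $X$ again so that it is complete and $Xf=1$ near $N$.

Fix a small $\delta>0$. Cover $N$ by finitely many flow boxes $Q_i\times J_i$ as in Section~\ref{sec:basics}, away from $\p Y$. Here $Q_i$ is a Darboux cube, $q=f$, $X=\p_q$ and $|J_i|<\delta$. We take the boxes so small that they have thickenings $\{|p|\le\eta\}$ in $M$ of diameter less than $\delta$, meeting $\Sigma$ only in $\{p=0\}$. In each $J_i$ choose two open intervals $I_i^0$ and $I_i^1$, so that all these intervals have disjoint closures in $\R$. Since $q=f$, the sets $Q_i\times I_i^0$ and $Q_i\times I_i^1$ all have disjoint closures in $\Sigma$. Decrease $\eta$ so that their thickenings are disjoint too.

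Now take $c>0$ with $4c<\eta|I|$ for each of these intervals $I$. For $j\in\Z$ put
\[
V_{ij}=Q_i\cap\{|z-jc|<c\},\qquad I_{ij}=I_i^{\,j\bmod 2}.
\]
The slabs $V_{ij}$ cover $Q_i$, and the sets $V_{ij}\times I_{ij}\times[-\eta,\eta]\subset M$ are pairwise disjoint.

\step{3}{Slide $Y$ along the characteristics.}

Choose finitely many functions $\chi_{ij}\ge0$, compactly supported in $V_{ij}\times J_i$, with $\sum\chi_{ij}\le1$ and equality on $N$. Let $b_{ij}(q)\ge0$ have integral $1$ and compact support in $I_{ij}$. Set
\[
\rho_{ij}(v,q)=b_{ij}(q)\int_{J_i}\chi_{ij}(v,t)\,dt,\qquad
\sigma_{ij}(v,q)=\int_{-\infty}^q(\rho_{ij}-\chi_{ij})(v,t)\,dt .
\]
Each $\sigma_{ij}$ has compact support in its flow box, and $|\sigma_{ij}|\le\int_{-\delta}^{\delta}\chi_{ij}\circ\varphi_t\,dt$. So $\sigma=\sum\sigma_{ij}$ satisfies
\begin{equation}\label{eqn:sigma}
|\sigma|\le2\delta,\qquad 1+X\sigma=1-\sum\chi_{ij}+\sum\rho_{ij}\ \ge\ 0 .
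\end{equation}
Define $\Theta_s(x)=\varphi_{s\sigma(x)}(x)$ for $s\in[0,1]$. These maps preserve each flow line, move points by $O(\delta)$, and satisfy $d\Theta_s(X)=(1+sX\sigma)X$. They are diffeomorphisms for $s<1$. The map $\Theta_1$ restricts to an immersion, transverse to $X$, on each level $Q_i\times\{q\}$.

Perturb $Y$ in the interior of $K$ so that $\Theta_1$ is transverse to $Y$, and so that $Y_1=\Theta_1^{-1}(Y)$ cuts the finitely many levels $Q_i\times\{q\}$, $q\in\p I_{ij}$, in tame surfaces. Over the rest of $Y$ both properties already follow from the collar conditions. The manifolds $\Theta_s^{-1}(Y)$ converge smoothly to $Y_1$ as $s\to1$. Hence $Y_1$ is the image of an embedding of $Y$ which is $O(\delta)$-close to the inclusion and equal to it near $\p Y$.

We claim that $X$ is tangent to $Y_1$ at every point $x$ outside the supports of the $\rho_{ij}$. This amounts to $d_x\Theta_1(X)\in TY$. If $\Theta_1(x)\notin K$, it holds because $X$ is tangent to $Y$ there. If $\Theta_1(x)\in K$, then $x\in N$ as $\delta$ is small, and $d_x\Theta_1(X)=0$ by \eqref{eqn:sigma}.

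\step{4}{Resolve.}

By the claim, the part of $Y_1$ in $V_{ij}\times I_{ij}$, extended trivially in $q$, is a movie with tame ends. After a translation in $z$, Lemma~\ref{lem:thin} resolves it inside $V_{ij}\times I_{ij}\times(-\eta,\eta)$. These sets are disjoint and meet $Y_1$ only in the respective movies. So the resolutions, with their hypersurfaces and Lyapunov functions, fit together with the rest of $Y_1$, $\Sigma$ and $f$. The result is an embedded regular coLegendrian. The homeomorphism from $Y_1$ onto it moves points by less than $\delta$, and $\delta$ was arbitrary.
\end{proof}

\subsection{Regular coLegendrians with boundary}\label{subsec:boundary}

\begin{prop}\label{prop:collar}
Let $Y$ be a compact $3$-submanifold of a cooriented open hypersurface $\Sigma$, with Legendrian boundary. After an arbitrarily $C^0$-small smooth ambient isotopy of the pair $(Y,\Sigma)$, fixing $\p Y$, it has a regular collar.
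\end{prop}

\begin{proof}
Identify a neighborhood of a component $\Lambda$ of $\p Y$ with a neighborhood of the zero section in $E=J^1\Lambda=\R\oplus T^*\Lambda$, with fiber coordinates $(z,\mathbf p)$.

\step{1}{A model collar.}

Let $g$ be a function on $\Lambda$ with $0$ as a regular value, and let $v$ be a Morse vector field on $\Lambda$ tangent to $\{g=0\}$. Call $(g,v)$ \emph{admissible} if each zero of $v$ has centered coordinates in which $g=q_1$ and $v=\pm q_1\p_{q_1}\pm q_2\p_{q_2}$. Then $a=2v(g)/g$ is smooth, and equals $\pm2$ near the zeros of $v$. Put
\[
\Sigma_\Lambda=\{\mathbf p(v)-az=0\},\qquad Y_\Lambda=\{z=tg,\ \mathbf p=2t\,dg \,:\, t\ge0\}.
\]
These are a plane subbundle of $E$ and a ray subbundle of it. By \eqref{eqn:XH}, the field $X$ of $\Sigma_\Lambda$ equals $v$ along $\Lambda$. Near a zero of $v$ we have the model \eqref{eqn:linear} with $\nu_1=\frac12$ and $\nu_2=\pm\frac12$. So a Lyapunov function for $v$ extends to one for $X$ along $\Lambda$, by adding $\pm p_1^2\pm p_2^2$ near the zeros.

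The form $\alpha|_{Y_\Lambda}=g\,dt-t\,dg$ is integrable and does not vanish for $t>0$. Its kernel is thus a Lagrangian plane in $T\Sigma_\Lambda\cap\xi$, and such a plane contains $X$. Hence $Y_\Lambda\subset\Sigma_\Lambda$ satisfies both collar conditions.

\step{2}{Match the framing.}

The pair $(Y,\Sigma)$ determines nowhere zero sections $n$ of $E$ and $n^*$ of $E^*$ with $n^*(n)=0$: the inward normal of $\Lambda$ in $Y$, and the conormal of $\Sigma$. Up to homotopy, such a pair is an oriented trivialization of $E$. The homotopy classes form a torsor over $[\Lambda,SO(3)]=H^1(\Lambda;\Z/2)$. The model has
\[
n=(g,\,2dg),\qquad n^*=(-a,\,v).
\]
If the two classes agree, uniqueness of tubular neighborhoods gives an isotopy fixing $\Lambda$ and carrying the germ of $(Y,\Sigma)$ to that of $(Y_\Lambda,\Sigma_\Lambda)$. It can be made $C^0$-small by supporting it in a thin tube. So it remains to realize every class by an admissible pair. In the following examples, the zeros of $v$ are smoothly linearizable with eigenvalues $\pm1$. The pairs become admissible after $g$ is multiplied by a positive function, which does not change the class.

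On the sphere there is one class. Take the gradient $v$ of a linear function on the round sphere, and an orthogonal linear function $g$. On the torus $\R^2/2\pi\Z^2$ take
\[
g=\sin mx,\qquad v=\tfrac1m\sin mx\,\p_x+\sin y\,\p_y,\qquad m=1,2 .
\]
Then $(n,n^*)$ is homotopic to $\big((\sin mx,\cos mx\,dx),(-\cos mx,\sin mx\,\p_x)\big)$. Relative to the translation invariant trivialization, this frame turns $m$ times along the $x$-circle and is constant along the $y$-circle. So $m=2$ gives the zero class, and $m=1$ together with the action of $SL(2,\Z)$ gives the other three.

A surface of higher genus is a connected sum of a chain of tori, and a class is determined by its restrictions to the punctured tori. On each torus choose an admissible pair in the required class. Move it by an isotopy so that each connected sum joins a sink of one torus to a source of the next. In the coordinate $w=q_1+iq_2$, the gluing map $w\mapsto\e/w$ matches the two vector fields and preserves the sign of $g$. Patch the functions $g$ by a partition of unity. The Lyapunov functions also patch, after adding a large constant on each successive torus. This is an admissible pair in the given class.
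\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Extend $Y$ slightly beyond its boundary, and thicken it along one vector of a normal framing to a cooriented open hypersurface. Apply Proposition~\ref{prop:collar} and then Proposition~\ref{prop:approx}. The latter changes nothing near $\p Y$. Hence the resulting coLegendrian is smooth there, and $\p Y$ is a Legendrian tangent to $X$ in the resulting Morse hypersurface, so it is regular.
\end{proof}

\end{document}
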